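\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Negative coefficients in the product of a Schur polynomial and a Demazure character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reiner and Shimozono conjectured that a product of two Demazure characters is a nonnegative sum of Demazure atoms. Hodges has recently found counterexamples, in which neither factor is a Schubert polynomial.

We show that positivity fails even when one factor is a Schur polynomial $s_\lambda(x_1,\dots,x_k)$, for every $k\geq 10$. It is restored when $\lambda$ has enough columns of length $k$, and we determine the number needed up to a factor tending to $4$.
\end{abstract}

\section{Introduction}

Let the symmetric group $S_n$, with simple reflections $\sigma_1,\dots,\sigma_{n-1}$, act on $\Lambda=\mathbb{Z}[x_1^{\pm1},\dots,x_n^{\pm1}]$ by permuting the variables. The operators
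\[
\pi_i f=\frac{x_if-x_{i+1}\sigma_i f}{x_i-x_{i+1}},\qquad \overline{\pi}_i=\pi_i-1
\]
satisfy the braid relations, and so define $\pi_w,\overline{\pi}_w$ for $w\in S_n$. Write a vector $a\in\mathbb{Z}^n$ as $a=w\alpha=(\alpha_{w^{-1}(1)},\dots,\alpha_{w^{-1}(n)})$, with $\alpha$ weakly decreasing and $w$ as short as possible. Then $\kappa_a=\pi_wx^\alpha$ is called a \textsl{Demazure character} (or \textsl{key polynomial}), and $A_a=\overline{\pi}_wx^\alpha$ a \textsl{Demazure atom} [D,LS]. The atoms form a basis of $\Lambda$. We write $[A_b]f$ for the coefficient of $A_b$ in $f$, and call $f$ \textsl{atom positive} if all these coefficients are nonnegative.

Reiner and Shimozono conjectured that every product $\kappa_a\kappa_b$ is atom positive (see [Pu, Conjecture 1]). This is the numerical form of two questions on the tensor product of the duals of two Demazure modules. Polo asked whether it has a Schubert filtration [Po], and van der Kallen asked whether it has at least a relative Schubert filtration [vdK]. In September 2026 Hodges disproved the conjecture, with examples in $28$ variables [Ho].

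On the positive side there are several rules in which one factor is an arbitrary key. The other factor is a dominant monomial in Pun [Pu], a Schur polynomial in all $n$ variables in Haglund, Luoto, Mason and van Willigenburg [HLMW], and a one-row Schur polynomial in $x_1,\dots,x_k$ in Assaf and Quijada [AQ]. These factors are Schubert polynomials, while the factors in [Ho] are not. Thus the following case of the conjecture is left untouched by the examples of Hodges.

\begin{enumerate}
\item[(1.1)] Is $f\cdot\kappa_a$ atom positive for all $a$, if the key $f$ is a Schubert polynomial (that is, a flagged Schur polynomial)?
\end{enumerate}

\noindent The basic instance is $f=s_\lambda(x_1,\dots,x_k)=\kappa_{(\lambda_k,\dots,\lambda_1,0,\dots,0)}$ with $k<n$. For this instance Assaf [As] has put forward a positive expansion into characters of unions of Schubert varieties, and hence into atoms. It is listed among the known cases in [Ho, \S1].

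\bigskip

In this paper we answer (1.1) in the negative, already for $f=s_\lambda(x_1,\dots,x_k)$. Theorem 1 in \S2 gives a closed formula for a family of coefficients of $s_\lambda(x_1,\dots,x_k)\kappa_a$. Theorem 2 shows that some of them are negative, the first case being $k=10$, $n=14$. For Polo's question a counterexample occurs with $k=6$, $n=8$ and $\lambda=(2,2,2,2)$ (Example 1 in \S5). These results are incompatible with the statement of [As] as it is reported in [Ho]. We have not traced the discrepancy to a particular step of [As].

Theorem 3 in \S5 provides a valid substitute. If $h$ is the number of parts of $\lambda$ that exceed $\lambda_k$, then $s_\lambda(x_1,\dots,x_k)\kappa_a$ is atom positive for all $a$ whenever $\lambda_k\geq h$. Here $h$ cannot be lowered beyond $h/4-O(\sqrt h)$ (Corollary 2). We do not determine the exact threshold, nor the least $k$ for which (1.1) fails.

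\section{The formula for $[A_b](s_\lambda\kappa_a)$}

Fix $n\geq3$ and $1\leq k<n$. Put $q=n-k$ and $\rho=(n-1,\dots,1,0)$. Two definitions are needed to state the formula.

\begin{quote}
\textbf{Definition 1.} For any $\mu\in\mathbb{Z}^n$ let
\[
s_\mu=\det(x_i^{\mu_j+\rho_j})/\det(x_i^{\rho_j})\in\Lambda .
\]
For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ and an integer $j$ put
\[
\lambda[j]=(\lambda_1-j,\dots,\lambda_k-j,0,\dots,0)\in\mathbb{Z}^n .
\]
\end{quote}

\textbf{Remark 1.} A permutation of the entries of $\mu+\rho$ multiplies $s_\mu$ by its sign. In particular $s_\mu=0$ if $\mu+\rho$ has a repeated entry. For all $\mu\in\mathbb{Z}^n$ the value at $x_1=\dots=x_n=1$ is given by Weyl's formula
\[
s_\mu(1)=\prod_{i<j}\frac{\mu_i-\mu_j+j-i}{j-i}. \tag{2.1}
\]

\begin{quote}
\textbf{Definition 2.} A subset $J\subseteq\{1,\dots,n-1\}$ is \textsl{sparse} if it contains no two consecutive integers. For such a $J$ let $v_J=\prod_{j\in J}\sigma_j$, and let
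\[
\Phi_{\lambda,J}=\sum_{K\subseteq J}(-1)^{|K|}\,s_{\lambda[|K|]}\prod_{j\in K}y_j,\qquad y_j=x_jx_{j-1}\cdots x_{j-k+1},
\]
where the subscripts of the $x$'s are read modulo $n$.

\bigskip

\textbf{Theorem 1.} \textsl{Let $\lambda$ be a partition with at most $k$ parts. Take an integer $N>\lambda_1$ and put}
\[
\alpha=N\rho,\qquad a=(\alpha_{q+1},\dots,\alpha_n,\alpha_1,\dots,\alpha_q). \tag{2.2}
\]
\textsl{For every sparse $J$ and every strictly decreasing $\gamma\in\mathbb{Z}^n$, the number}
\[
[A_{v_J\gamma}]\bigl(s_\lambda(x_1,\dots,x_k)\,\kappa_a\bigr)
\]
\textsl{is the coefficient of $x^{\gamma-\alpha}$ in $\Phi_{\lambda,J}$. The sum of these numbers over all such $\gamma$ is}
\[
\Phi_{\lambda,J}(1)=\sum_{j=0}^{|J|}(-1)^j\binom{|J|}{j}s_{\lambda[j]}(1). \tag{2.3}
\]
\end{quote}

The sum (2.3) can be negative.

\begin{quote}
\textbf{Theorem 2.} \textsl{Let $h,p,q\geq1$ and $e\geq0$ be integers such that}
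\[
(p-1)(q-1)>2e+2,\qquad h\geq 2pq-p-q-2 .
\]
\textsl{Put $k=h+p$ and $n=k+q$. Let $\nu$ be any partition with exactly $h$ positive parts, and let}
\[
\lambda=(m\nu_1+e,\dots,m\nu_h+e,e,\dots,e)\in\mathbb{Z}^k .
\]
\textsl{If $m$ is large and $a$ is as in (2.2), then $s_\lambda(x_1,\dots,x_k)\,\kappa_a$ is not atom positive.}
\end{quote}

\textbf{Remark 2.} The choice $p=2$, $q=4$, $e=0$ is allowed for all $h\geq8$, and gives counterexamples for all $k\geq10$. An explicit value of $m$ is given in Example 2. For $e=0$ the first inequality has the same form as the one governing the examples in [Ho].

\bigskip

The negative sign has a geometric source. The $\Phi_{\lambda,J}$ is the equivariant Euler characteristic of a Schur functor of the dual tautological bundle on a variety $Y$, cut out by $|J|$ hyperplanes in the Grassmannian of $k$-planes. For large $m$ its sign is that of the Euler characteristic of $\mathcal{O}(e)$ on a section of the Grassmannian of $p$-planes in $\mathbb{C}^{p+q}$ by $|J|$ hyperplanes. For $(p,q)=(2,4)$ and $|J|=7$ such a section is a curve of genus $8$.

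Section 3 expresses atom coefficients through Demazure operators, and recalls their meaning in $K$-theory. Section 4 treats the variety $Y$, and the Bott--Samelson bundles needed for Theorem 3. The three theorems are proved in Section 5.

\section{Preliminaries on Demazure operators and $K$-theory}

\textbf{3.1. Moving a polynomial past $\pi_w$.} We regard an $f\in\Lambda$ also as the operator of multiplication by $f$. The next lemma is a form of the standard commutation rule in the nil-Hecke ring (cf. [KK,PR]).

\begin{quote}
\textbf{Lemma 3.1.} \textsl{For $f\in\Lambda$ and $w\in S_n$ there are $c_z\in\Lambda$, $z\in S_n$, such that}
\[
f\circ\pi_w=\sum_z\overline{\pi}_z\circ c_z,\qquad \pi_{w^{-1}}\circ f=\sum_z c_z\circ\overline{\pi}_{z^{-1}} .
\]
\textsl{If the exponent vectors of $f$ lie in $[0,m]^n$, then so do those of the $c_z$.}
\end{quote}

\textbf{Proof.} Put $\theta_if=x_i(f-\sigma_if)/(x_i-x_{i+1})$. Direct computation gives
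\[
f\circ\pi_i=\pi_i\circ(\sigma_if)+\theta_if,\qquad \pi_i\circ f=(\sigma_if)\circ\pi_i+\theta_if. \tag{3.1}
\]
Let $w=\sigma_{i_1}\cdots\sigma_{i_l}$ be a reduced decomposition. For $L\subseteq\{1,\dots,l\}$ let $f_L$ be obtained from $f$ by applying, for $j=1,\dots,l$ in turn, $\sigma_{i_j}$ if $j\in L$ and $\theta_{i_j}$ if $j\notin L$. Since $\pi_i^2=\pi_i$, the product of the $\pi_{i_j}$, $j\in L$, in increasing order of $j$ equals $\pi_{z(L)}$ for some $z(L)\in S_n$. The product in decreasing order is then $\pi_{z(L)^{-1}}$. Iterating (3.1) we get
\[
f\circ\pi_w=\sum_L\pi_{z(L)}\circ f_L,\qquad \pi_{w^{-1}}\circ f=\sum_Lf_L\circ\pi_{z(L)^{-1}} .
\]
Now $\pi_{z'}=\sum_{z\leq z'}\overline{\pi}_z$, the sum being over a Bruhat interval [LS], and inversion preserves the Bruhat order. So $c_z=\sum_{z(L)\geq z}f_L$ satisfies both identities. Finally, $\sigma_i$ and $\theta_i$ preserve the span of the monomials with exponents in $[0,m]^n$. $\square$

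\bigskip

Let $t_1,\dots,t_n$ be further variables, which the $\pi_i$ treat as constants. Put
\[
g_j=1-\frac{t_1\cdots t_j}{x_1\cdots x_j},\qquad g_J=\prod_{j\in J}g_j .
\]

\begin{quote}
\textbf{Lemma 3.2.} \textsl{In Lemma 3.1, for every sparse $J$,}
\[
c_{v_J}(t)=\pi_{w^{-1}}(fg_J)\big|_{x=t}.
\]
\end{quote}

\textbf{Proof.} The element $g_j$ is fixed by $\sigma_i$ for $i\neq j$. As $\pi_j(x_j^{-1})=0$, we have $\overline{\pi}_jg_j=1-g_j$. Hence the span of the $g_K$, $K\subseteq J$, is stable under $\overline{\pi}_j$ for $j\in J$, and is annihilated by $\overline{\pi}_i$ for $i\notin J$. Therefore $\overline{\pi}_zg_J=0$ unless $z=v_K$ for some $K\subseteq J$. In that case
\[
\overline{\pi}_{v_K}g_J=\prod_{j\in K}(1-g_j)\prod_{j\in J\setminus K}g_j .
\]
Each $g_j$ vanishes at $x=t$, so that $(\overline{\pi}_zg_J)|_{x=t}=\delta_{z,v_J}$. It remains to apply the second identity of Lemma 3.1 to $g_J$, and to note that $v_J^{-1}=v_J$. $\square$

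\bigskip

\textbf{3.2. Euler characteristics.} We work over $\mathbb{C}$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb{C}^n$ and let $E_j=\langle e_1,\dots,e_j\rangle$. Write $T\subset B\subset GL_n$ for the groups of diagonal and of upper triangular matrices. Let $X$ be the variety of complete flags $F=(F_1\subset\dots\subset F_n)$. The Schubert variety $X_u$ is the closure of the $B$-orbit of the flag $F_j=\langle e_{u(1)},\dots,e_{u(j)}\rangle$. The opposite Schubert variety $X^u$ is defined in the same way, using the lower triangular matrices.

We identify $x_i$ with the class of $(F_i/F_{i-1})^*$ in equivariant $K$-theory, and write $L_\mu$ for the line bundle of class $x^\mu$. We identify $t_i$ with the character of $T$ on the line spanned by the dual basis vector $e_i^*$. Let $\chi$ denote the $T$-equivariant Euler characteristic. Demazure's formula ([D], [BK, \S3.3]) states that
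\[
\chi(X_u,g)=\pi_u(g)\big|_{x=t}\qquad\text{for all } g\in\Lambda[t_1^{\pm1},\dots,t_n^{\pm1}]. \tag{3.2}
\]

Let $G_{n,k}$ be the Grassmannian of $k$-planes in $\mathbb{C}^n$, with tautological bundle $\mathcal{S}$. Let $\mathcal{E}_\lambda$ be the Schur functor of shape $\lambda$ applied to $\mathcal{S}^*$. Its pullback to $X$ has class $s_\lambda(x_1,\dots,x_k)$. By Bott's theorem,
\[
\chi\bigl(G_{n,k},\mathcal{E}_\lambda\otimes(\det\mathcal{S})^{j}\bigr)=s_{\lambda[j]}(t),\qquad j\in\mathbb{Z}. \tag{3.3}
\]

\section{Richardson varieties and Bott--Samelson bundles}

\textbf{4.1. Two complete intersections.} Fix a sparse set $J$, and let $u\in S_n$ be given in one-line notation by
\[
u=(q+1,\dots,n,1,\dots,q).
\]
Let $P_j$ be the Pl\"ucker coordinate of $F_j$ with index set $\{1,\dots,j\}$. It is a section of $\det F_j^*$ of weight $t_1\cdots t_j$, and its zero scheme is $X^{\sigma_j}$. Let $Q_j$ be the Pl\"ucker coordinate on $G_{n,k}$ with index set $\{j-k+1,\dots,j\}$ modulo $n$. It is a section of $\det\mathcal{S}^*$ of weight $y_j(t)$. Define the subschemes
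\[
R=\{P_j=0,\ j\in J\}\subseteq X_u,\qquad Y=\{Q_j=0,\ j\in J\}\subseteq G_{n,k}.
\]
We use the following known results.

\begin{enumerate}
\item[(4.1)] Schubert varieties are Cohen--Macaulay, and any intersection of Schubert varieties and opposite Schubert varieties is reduced. If $v\leq u$, the Richardson variety $X_u\cap X^v$ is irreducible of dimension $l(u)-l(v)$, and has rational singularities ([BK, Chapters 2 and 3], [Br$_1$,Br$_2$]).

\item[(4.2)] The $G_{n,k}$ has a stratification indexed by a lower Bruhat ideal in the affine symmetric group, whose simple reflections are $\sigma_j$, $j\in\mathbb{Z}/n$. The closure $\Pi_z$ of a stratum, called a positroid variety, is irreducible of codimension $l(z)$ and has rational singularities. It is the union of the strata indexed by the $z'\geq z$. With a suitable cyclic labelling, $\Pi_{\sigma_j}$ is the zero set of $Q_j$ ([KLS$_1$,KLS$_2$]).
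\end{enumerate}

\begin{quote}
\textbf{Lemma 4.1.} \textsl{The schemes $R$ and $Y$ are varieties with rational singularities, of codimension $|J|$ in $X_u$ and in $G_{n,k}$ respectively. The projection $\varphi:F\mapsto F_k$ maps $R$ birationally onto $Y$.}
\end{quote}

\textbf{Proof.} The $\sigma_j$, $j\in J$, commute. By the subword property, an element of the finite or affine symmetric group lies above all of them if and only if it lies above $v_J$. This applies to $u$, since $u$ preserves none of the sets $\{1,\dots,j\}$, $1\leq j<n$. So $R=X_u\cap X^{v_J}$ with $v_J\leq u$, and the assertions on $R$ follow from (4.1).

Every flag in $X_u$ satisfies
\[
F_j\subseteq E_{q+j}\quad(j\leq k),\qquad F_j\supseteq E_{j-k}\quad(j>k),
\]
because these conditions are closed, are $B$-stable, and hold for the coordinate flag of $u$. Let $\Omega=\{S\in G_{n,k}\mid S\cap E_q=0\}$ be the open $B$-orbit. If $F\in X_u$ and $F_k=S\in\Omega$, the conditions force
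\[
F_j=S\cap E_{q+j}\quad(j\leq k),\qquad F_j=S+E_{j-k}\quad(j>k).
\]
These formulae define a $B$-equivariant morphism $\Omega\to X_u$. Thus $\varphi:X_u\to G_{n,k}$ is an isomorphism over $\Omega$.

An $S\in\Omega$ has a unique basis $f_i\in e_i+E_q$, $q<i\leq n$. The corresponding $F_j$ has the basis $f_{q+1},\dots,f_{q+j}$ if $j\leq k$, and the basis $e_1,\dots,e_{j-k},f_{q+1},\dots,f_n$ if $j>k$. In the first case the minor $Q_j$ is block triangular, with diagonal blocks the minor $P_j$ and an identity matrix. In the second case the same holds with $P_j$ and $Q_j$ exchanged. Hence $P_j=\pm Q_j$ in these bases, and $\varphi$ gives an isomorphism of schemes
\[
R\cap\varphi^{-1}(\Omega)\cong Y\cap\Omega . \tag{4.3}
\]
The left side contains the coordinate flag of $u$, so it is not empty.

By (4.2) and the first paragraph, the underlying set of $Y$ is $\Pi_{v_J}$, which is irreducible of codimension $|J|$. So $Y$ is a complete intersection, and is Cohen--Macaulay. It is generically reduced by (4.3), hence reduced. Thus $Y=\Pi_{v_J}$ has rational singularities. Since $R$ and $Y$ are irreducible, (4.3) also proves the last assertion. $\square$

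\bigskip

\textbf{Remark 3.} For $q=2$ one can do without (4.2). Present $\mathbb{C}^n/S$ by a $2\times n$ matrix. The $Q_j$, $j\in J$, are then $2\times2$ minors on disjoint pairs of columns. So $Y$ is a free quotient by $GL_2$ of an open set in a product of $3$-dimensional quadric cones and an affine space. This case suffices for Example 1, and for counterexamples to (1.1) with any $k\geq12$ (take $p=4$, $q=2$, $e=0$).

\begin{quote}
\textbf{Lemma 4.2.} \textsl{For $f=s_\lambda(x_1,\dots,x_k)$ we have}
\[
\pi_u(fg_J)\big|_{x=t}=\chi(Y,\mathcal{E}_\lambda)=\Phi_{\lambda,J}(t).
\]
\end{quote}

\textbf{Proof.} As $X_u$ is Cohen--Macaulay and $R$ has codimension $|J|$, the Koszul complex of the $P_j$ resolves $\mathcal{O}_R$ on $X_u$. Its class is $g_J$. By (3.2) the left side is therefore $\chi(R,\varphi^*\mathcal{E}_\lambda)$.

The map $\varphi:R\to Y$ is proper and birational, and both varieties have rational singularities. Hence $\varphi_*\mathcal{O}_R=\mathcal{O}_Y$, and the higher direct images vanish. The projection formula yields the first equality.

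The Koszul complex of the $Q_j$ resolves $\mathcal{O}_Y$, so that
\[
[\mathcal{O}_Y]=\prod_{j\in J}\bigl(1-y_j(t)[\det\mathcal{S}]\bigr).
\]
Expanding the product and using (3.3) gives the second equality. $\square$

\bigskip

\textbf{4.2. Bott--Samelson bundles.} This subsection is used only for Theorem 3. For a reduced decomposition $w=\sigma_{i_1}\cdots\sigma_{i_l}$ let
\[
Z_w=\{(F^0,\dots,F^l)\in X^{l+1}\mid F^{j-1}_i=F^j_i\ \text{ for all } j \text{ and all } i\neq i_j\}.
\]
Let $\psi_j:Z_w\to X$ be the projection to $F^j$. Each of $\psi_0$ and $\psi_l$ makes $Z_w$ a tower of $\mathbb{P}^1$-bundles over $X$. The divisors $D_j=\{F^{j-1}=F^j\}$ come from sections of these bundles, and have simple normal crossings. In the next lemma, which is standard (cf. [BK, \S2.2]), we write the Picard group additively.

\begin{quote}
\textbf{Lemma 4.3.} \textsl{Let $\alpha\in\mathbb{Z}^n$ be weakly decreasing. Then}

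\textsl{(1) in $GL_n$-equivariant $K$-theory, $\psi_{0*}[\psi_l^*L_\alpha]=\kappa_{w\alpha}$;}

\textsl{(2) the relative canonical class of $\psi_0$ is $\psi_0^*L_\rho-\psi_l^*L_\rho-\sum D_j$;}

\textsl{(3) there are rational numbers $0<\varepsilon_j<1$ for which $\psi_l^*L_{\alpha+\rho}+\sum\varepsilon_jD_j$ is ample.}
\end{quote}

\textbf{Proof.} Integration over the choice of $F^j$, with $F^{j-1}$ fixed, is the operator $\pi_{i_j}$. This gives (1).

For (2) put $i=i_j$. Let $\ell=F^{j-1}_i/F^j_{i-1}$ and $\ell'=F^j_i/F^j_{i-1}$, which are line subbundles of the rank two bundle $U=F^j_{i+1}/F^j_{i-1}$. The relative tangent bundle of the $j$-th step is $\mathrm{Hom}(\ell',U/\ell')$, while $\mathcal{O}(D_j)=\mathrm{Hom}(\ell',U/\ell)$. The first exceeds the second by $\ell-\ell'=\psi_j^*L_\rho-\psi_{j-1}^*L_\rho$. Summing over $j$ gives (2).

For (3) build the tower starting from $F^l$. The bundle $L_{\alpha+\rho}$ is ample on $X$, and $D_j$ has degree one on the fibers of the step which adds $F^{j-1}$. It suffices to choose $\varepsilon_l,\varepsilon_{l-1},\dots,\varepsilon_1$ successively small enough. $\square$

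\section{Multiplication by a Schur polynomial}

\textbf{5.1. Proof of Theorem 1.} Let $u$ be as in 4.1, and put $w=u^{-1}$ and $f=s_\lambda(x_1,\dots,x_k)$. Then $a=w\alpha$. By Lemma 3.1,
\[
f\kappa_a=f\,\pi_w(x^\alpha)=\sum_z\overline{\pi}_z(c_zx^\alpha).
\]
Every exponent vector $\mu$ of a $c_z$ lies in $[0,\lambda_1]^n$. Since $N>\lambda_1$, the vector $\alpha+\mu$ is strictly decreasing. Hence $\overline{\pi}_z(x^{\alpha+\mu})=A_{z(\alpha+\mu)}$, and distinct pairs $(z,\mu)$ give distinct atoms. Consequently $[A_{z\gamma}](f\kappa_a)$ is the coefficient of $x^{\gamma-\alpha}$ in $c_z$, and every monomial of $c_z$ is accounted for by a strictly decreasing $\gamma$. Lemmas 3.2 and 4.2 give $c_{v_J}=\Phi_{\lambda,J}$. Both assertions follow. $\square$

\bigskip

\textbf{Example 1.} Let $n=8$, $k=6$, $\lambda=(2,2,2,2,0,0)$ and $J=\{1,3,5,7\}$. Then
\[
\lambda[j]+\rho=(9-j,\,8-j,\,7-j,\,6-j,\,3-j,\,2-j,\,1,\,0).
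\]
By Remark 1, $s_{\lambda[j]}=0$ for $j=1,2,3$, and $s_{\lambda[4]}=(x_1\cdots x_8)^{-2}$. Since $y_1y_3y_5y_7=(x_1\cdots x_8)^3$, we find
\[
\Phi_{\lambda,\emptyset}=s_\lambda(x_1,\dots,x_8),\qquad \Phi_{\lambda,J}=s_\lambda(x_1,\dots,x_8)+x_1\cdots x_8 .
\]
There are $14$ standard tableaux of shape $\lambda$. Taking $N=3$ in Theorem 1, the product
\[
s_{(2,2,2,2)}(x_1,\dots,x_6)\cdot\kappa_{(15,12,9,6,3,0,21,18)} \tag{5.1}
\]
contains $A_{(22,19,16,13,10,7,4,1)}$ with coefficient $14$, and $A_{(19,22,13,16,7,10,1,4)}$ with coefficient $15$. Here $Y$ is the positroid variety known as the four-mass box [AH]. The extra term reflects the fact that two lines meet four general lines in $\mathbb{P}^3$.

\bigskip

\textbf{5.2. Proof of Theorem 2.} Put $r=pq-1$. The second hypothesis says that $2r\leq n$. So $J=\{1,3,\dots,2r-1\}$ is a sparse subset of $\{1,\dots,n-1\}$. By Theorem 1 it suffices to show that $\Phi_{\lambda,J}(1)<0$ for large $m$.

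Extend $m\nu$ by zeros to a vector in $\mathbb{Z}^n$, and compare the products (2.1) for $\lambda[j]$ and for $m\nu$. The factors with both indices $\leq h$ agree. Those with exactly one index $\leq h$ have ratio tending to $1$ as $m\to\infty$, because $\nu_h>0$. The remaining factors give
\[
\lim_{m\to\infty}\frac{s_{\lambda[j]}(1)}{s_{m\nu}(1)}=H(e-j),\qquad H(\tau)=\prod_{i=1}^p\prod_{i'=1}^q\frac{\tau+i+i'-1}{i+i'-1}.
\]
The polynomial $H$ has degree $r+1$, and the mean of its roots is $-(p+q)/2$. Thus, for some $C>0$,
\[
H(\tau)=C\Bigl(\tau+\frac{p+q}{2}\Bigr)^{r+1}+(\text{a polynomial of degree}<r).
\]
The $r$-th difference annihilates the second term, while
\[
\sum_{j=0}^r(-1)^j\binom rj(\tau-j)^{r+1}=(r+1)!\,\Bigl(\tau-\frac r2\Bigr).
\]
Substituting in (2.3) we obtain
\[
\lim_{m\to\infty}\frac{\Phi_{\lambda,J}(1)}{s_{m\nu}(1)}
=C\,(r+1)!\,\Bigl(e+\frac{p+q-r}{2}\Bigr)
=\frac{C\,(pq)!}{2}\bigl(2e+2-(p-1)(q-1)\bigr).
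\]
This is negative by the first hypothesis. $\square$

\bigskip

\textbf{Example 2.} Let $n=14$, $k=10$, $\lambda=(m^8,0,0)$ and $J=\{1,3,\dots,13\}$, where exponents denote repetition. Assume $m\geq200$, and put $d(m)=s_{(m^8,0^6)}(1)$. The last six entries of $\lambda[j]+\rho$ are $(5-j,4-j,3,2,1,0)$. So the terms $j=1,\dots,5$ of (2.3) vanish, and sorting the entries in the others gives
\[
\Phi_{\lambda,J}(1)=d(m)+7\,d(m-4)-s_{((m-4)^8,1^4,0^2)}(1).
\]
From (2.1) we get
\[
\frac{d(m)}{d(m-4)}\leq\Bigl(1+\frac4{m-3}\Bigr)^{48}<3,
\]
\[
\frac{s_{((m-4)^8,1^4,0^2)}(1)}{d(m-4)}=15\prod_{i=1}^8\frac{m+i-5}{m+i-1}\geq15\Bigl(1-\frac{32}m\Bigr)>12 .
\]
Hence $\Phi_{\lambda,J}(1)<-2\,d(m-4)<0$. For instance, the product
\[
s_{(200^8)}(x_1,\dots,x_{10})\cdot\kappa_a,\qquad a=201\cdot(9,8,\dots,1,0,13,12,11,10), \tag{5.2}
\]
has a negative coefficient on some atom $A_b$ with
\[
b_2>b_1>b_4>b_3>\dots>b_{14}>b_{13}.
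\]

\bigskip

Each key is the character of the $B$-module of sections of a globally generated line bundle $L_\gamma$ on a Schubert variety. A \textsl{Schubert filtration} of a $B$-module has as its quotients the sections of such bundles on unions of Schubert varieties. A \textsl{relative Schubert filtration} has as its quotients the minimal relative Schubert modules, whose characters are the atoms (see [vdK] and [Ho, \S1.1]).

\begin{quote}
\textbf{Corollary 1.} \textsl{The tensor product of the two modules whose characters are the factors of (5.1) has no Schubert filtration. The tensor product attached to (5.2) has no relative Schubert filtration.}
\end{quote}

\textbf{Proof.} The sections of $L_\gamma$ on a nonempty union of Schubert varieties have as their character a sum of distinct atoms $A_{z\gamma}$, one of which is $A_\gamma$. So in the character of a module with a Schubert filtration, the coefficient of $A_{z\gamma}$ is at most that of $A_\gamma$. This fails for (5.1), since $15>14$. The second assertion holds because (5.2) is not atom positive. $\square$

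\bigskip

\textbf{5.3. Positivity in the presence of full columns.} For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ let $h(\lambda)$ be the number of $i$ with $\lambda_i>\lambda_k$. The hypothesis of the next result is the one in Demailly's vanishing theorem for Schur functors [De]. The use of the Kawamata--Viehweg theorem on Bott--Samelson varieties follows Brion [Br$_1$].

\begin{quote}
\textbf{Theorem 3.} \textsl{If $\lambda_k\geq h(\lambda)$, then $s_\lambda(x_1,\dots,x_k)\,\kappa_a$ is atom positive for all $n\geq k$ and all $a\in\mathbb{Z}^n$.}
\end{quote}

\textbf{Proof.} Put $f=s_\lambda(x_1,\dots,x_k)$ and $h=h(\lambda)$. By the duality of Fu and Lascoux ([FL], in the form given in [Ho, \S1.2]), the number $[A_b](f\kappa_a)$ is the constant term of
\[
f\kappa_a\kappa_{-b}\,\Delta,\qquad \Delta=\prod_{i<j}(1-x_i/x_j)=\sum_{z\in S_n}\mathrm{sgn}(z)\,x^{\rho-z\rho}.
\]
The constant term of $x^\mu\Delta$ is $\mathrm{sgn}(z)$ if $\mu=z\rho-\rho$, and is $0$ if there is no such $z$. By Bott's theorem this is also the multiplicity of the trivial representation of $GL_n$ in $\chi(X,L_\mu)$. So it suffices to show that $\chi(X,f\kappa_a\kappa_{-b})$ is the character of an actual representation.

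Write $a=w\alpha$ and $-b=w'\beta$ with $\alpha,\beta$ weakly decreasing. Form $Z_w$ and $Z_{w'}$ as in 4.2, and mark the data of the second with primes. Let $\mathcal{F}\to X$ be the bundle of flags $W_1\subset\dots\subset W_h\subset F_k$ with $\dim W_i=i$. On $\mathcal{F}$ consider the line bundle
\[
M=\sum_{i=1}^h\lambda_i\,(W_i/W_{i-1})^*+\lambda_k\det(F_k/W_h)^* .
\]
Its direct image in the $K$-theory of $X$ is $f$. The relative anticanonical class of $\mathcal{F}$ has coefficient $k+1-2i$ on $(W_i/W_{i-1})^*$, and $-h$ on $\det(F_k/W_h)^*$. Hence
\[
M-K_{\mathcal{F}/X}=\sum_{i=1}^h n_i\det W_i^*+(\lambda_k-h)\det F_k^*
\]
with all $n_i>0$. This class is relatively ample over $X$. It is nef because $\lambda_k\geq h$.

Let $Z=Z_w\times_XZ_{w'}\times_X\mathcal{F}$, where the first two factors map to $X$ by $\psi_0$ and $\psi'_0$. It is a smooth projective variety. Put
\[
L=\psi_l^*L_\alpha+\psi_{l'}^{\prime*}L_\beta+M .
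\]
By (1) of Lemma 4.3 and the K\"unneth formula, $\chi(Z,L)=\chi(X,f\kappa_a\kappa_{-b})$. Since $K_X=-2L_\rho$, part (2) of the lemma gives
\[
L-K_Z=\Bigl(\psi_l^*L_{\alpha+\rho}+\sum D_j\Bigr)+\Bigl(\psi_{l'}^{\prime*}L_{\beta+\rho}+\sum D'_j\Bigr)+(M-K_{\mathcal{F}/X}).
\]
Choose $\varepsilon_j,\varepsilon'_j$ as in part (3), and subtract the divisor
\[
\Gamma=\sum(1-\varepsilon_j)D_j+\sum(1-\varepsilon'_j)D'_j .
\]
The first two brackets then add up to the pullback of an ample class on $Z_w\times_XZ_{w'}$. The third is nef, and is relatively ample over this base. So $L-K_Z-\Gamma$ is ample.

The divisor $\Gamma$ has simple normal crossing support, and its coefficients lie in $(0,1)$. The Kawamata--Viehweg theorem [La, Theorem 9.1.18] now gives $H^i(Z,L)=0$ for $i>0$. Thus $\chi(Z,L)$ is the character of $H^0(Z,L)$. $\square$

\bigskip

Let $e(h)$ be the least nonnegative integer with the following property: the product $s_\lambda(x_1,\dots,x_k)\kappa_a$ is atom positive for all $k$, $n$, $a$ and all $\lambda$ with $h(\lambda)=h$ and $\lambda_k\geq e(h)$.

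\begin{quote}
\textbf{Corollary 2.} \textsl{We have $\ h/4-O(\sqrt h)\leq e(h)\leq h$.}
\end{quote}

\textbf{Proof.} The upper bound is Theorem 3. For the lower bound take $p=q=\lfloor\sqrt{h/2}\rfloor$ in Theorem 2. Its second hypothesis holds, and its first holds for every $e<(p-1)^2/2-1$. Hence $e(h)\geq(p-1)^2/2-1$. $\square$

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item[{[AH]}] N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov and J. Trnka, Grassmannian geometry of scattering amplitudes, Cambridge University Press, 2016.

\item[{[AQ]}] S. Assaf and D. Quijada, A Pieri rule for Demazure characters of the general linear group, arXiv:1908.08502.

\item[{[As]}] S. Assaf, An insertion algorithm for multiplying Demazure characters by Schur polynomials, arXiv:2109.05651.

\item[{[BK]}] M. Brion and S. Kumar, Frobenius splitting methods in geometry and representation theory, Progr. Math. 231, Birkh\"auser, 2005.

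\item[{[Br$_1$]}] M. Brion, Positivity in the Grothendieck group of complex flag varieties, J. Algebra 258 (2002), 137--159.

\item[{[Br$_2$]}] M. Brion, Lectures on the geometry of flag varieties, arXiv:math/0410240.

\item[{[D]}] M. Demazure, D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 53--88.

\item[{[De]}] J.-P. Demailly, Vanishing theorems for tensor powers of an ample vector bundle, Invent. Math. 91 (1988), 203--220.

\item[{[FL]}] A. M. Fu and A. Lascoux, Non-symmetric Cauchy kernels for the classical groups, J. Combin. Theory Ser. A 116 (2009), 903--917.

\item[{[HLMW]}] J. Haglund, K. Luoto, S. Mason and S. van Willigenburg, Refinements of the Littlewood--Richardson rule, Trans. Amer. Math. Soc. 363 (2011), 1665--1686.

\item[{[Ho]}] R. Hodges, Counterexamples to the Reiner--Shimozono conjecture and the failure of Schubert filtrations, arXiv:2609.28169.

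\item[{[KK]}] B. Kostant and S. Kumar, $T$-equivariant $K$-theory of generalized flag varieties, J. Differential Geom. 32 (1990), 549--603.

\item[{[KLS$_1$]}] A. Knutson, T. Lam and D. Speyer, Positroid varieties: juggling and geometry, Compos. Math. 149 (2013), 1710--1752.

\item[{[KLS$_2$]}] A. Knutson, T. Lam and D. Speyer, Projections of Richardson varieties, J. Reine Angew. Math. 687 (2014), 133--157.

\item[{[La]}] R. Lazarsfeld, Positivity in algebraic geometry II, Springer, 2004.

\item[{[LS]}] A. Lascoux and M.-P. Sch\"utzenberger, Keys and standard bases, in Invariant theory and tableaux, IMA Vol. Math. Appl. 19, Springer, 1990, 125--144.

\item[{[Po]}] P. Polo, Vari\'et\'es de Schubert et excellentes filtrations, Ast\'erisque 173--174 (1989), 281--311.

\item[{[PR]}] H. Pittie and A. Ram, A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle, Electron. Res. Announc. Amer. Math. Soc. 5 (1999), 102--107.

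\item[{[Pu]}] A. Pun, On decomposition of the product of Demazure atoms and Demazure characters, Ph.D. thesis, University of Pennsylvania, 2016.

\item[{[vdK]}] W. van der Kallen, Lectures on Frobenius splittings and $B$-modules, Tata Institute of Fundamental Research and Springer, 1993.
\end{enumerate}

\end{document}
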